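\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\newtheorem{defn}[thm]{Definition}

\def\A{{\mathbb A}}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\cH{{\mathcal H}}
\def\aut{\operatorname{Aut}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[Pseudosections and hyperplanes]{Pseudosections and degeneration to
hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section{Introduction}

\subsection{Statement of results}

Graber, Harris and Starr showed in \cite{GHS} that, over a curve,
rational connectivity of the fibers is enough to produce a section:

\begin{thm}\label{ghs}
A proper morphism from a complex variety to a smooth curve has a
section whenever its general fiber is rationally connected.
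\end{thm}

Here an irreducible variety is \textbf{rationally connected} if two
general points of it lie on a rational curve, not necessarily complete.
This is a birational property, and for a proper variety it implies that
any two points lie on a rational curve \cite[IV.3]{K}.

Over a base of higher dimension, Theorem~\ref{ghs} gives a section over
a general curve as soon as there is a subfamily of the following kind.

\begin{defn}
A \textbf{pseudosection} of a morphism $\pi:X\to B$ is a subvariety of
$X$ that dominates $B$ and whose general fiber over $B$ is rationally
connected.
\end{defn}

The purpose of this paper is to give a short proof of the converse,
which is due to Graber, Harris, Mazur and Starr
\cite[Theorem 1.3]{GHMS}. We work over $\C$. The base $B$ is
irreducible, $X$ may be reducible, and the relative dimension is the
dimension of the general fiber.

\begin{thm}\label{mainth}
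Given a variety $B$ and an integer $d\geq 0$, there is a bounded family
$\cH_d$ of maps $C\to B$, with $C$ a smooth irreducible curve, having
the following property. Let $\pi:X\to B$ be proper of relative dimension
at most $d$, and let $C\to B$ be a very general member of $\cH_d$. Then
$X\times_BC\to C$ has a section if and only if $\pi$ has a
pseudosection.

For $B$ normal and quasi-projective, the smooth one-dimensional linear
sections of $B$ in a sufficiently positive projective embedding form
such a family.
\end{thm}

The proof also tells us how positive the embedding should be, with a
bound that does not depend on $B$.

\begin{thm}\label{effective}
In the last assertion of Theorem~\ref{mainth} one may use any embedding
of $B$ followed by the Veronese map of any degree $a\geq\binom{d+3}{2}$.
\end{thm}

The idea is easiest to see when $B$ is a surface. We pass to a quotient
of $X$ whose fibers are not uniruled, and let a curve of degree $a$
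degenerate to a curve $C_0$ plus $d+2$ hyperplane sections. The limiting
section over $C_0$ has at most $d$ moduli, so two of the hyperplanes are
independent of it. Once it is fixed, the limiting section over each of
these two hyperplanes is an algebraic function of that hyperplane. At a
point $b$ where the two meet, the sections agree. Their common value is
therefore independent of both hyperplanes, and is an algebraic function
of $b$ alone. By Bertini's theorem this function is single-valued.

\subsection{Relation to earlier work}

Several ingredients come from \cite{GHMS}: the induction on $d$, the use
of the maximal rationally connected fibration, the bend-and-break bound
on the moduli of a section, and the idea of exhausting these moduli by
attaching extra curves that contain loops. In \cite{GHMS} the extra
curves are $d+1$ triangles. The argument there uses spaces of stable
maps, a smoothing lemma for the resulting configurations, and, as its
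main step, an analysis of the loci swept out by sections over the sides
of a triangle (Lemma 3.6 of the arXiv version).

Here we degenerate the equations of a complete intersection to products.
This is one explicit pencil, so there is nothing to smooth and no need
for stable maps. The triangle lemma is replaced by the intersection of
fields in Lemma~\ref{exchange}. Relative dimension zero, uniruled fibers
and non-projective morphisms no longer need separate arguments. Apart
from standard facts about surfaces and schemes of morphisms, we quote
only Bertini's theorems, Theorem~\ref{ghs}, and the fibration of
Theorem~\ref{mrc}. The last two are also used in \cite{GHMS}.

Explicit families of test curves were known for special $X$. Graber and
Starr \cite{GS} use conics and pairs of incident lines for abelian
schemes. Qu \cite{Q} treats smooth schemes finite over an abelian
scheme, and asks how fast the degree of the curves must grow with $d$ in
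general. Theorem~\ref{effective} gives an upper bound.

\section{Generic curves and rigid sections}\label{prelim}

In this section and the next, $B\subset\A^N$ is a smooth locally closed
subvariety of dimension $n\geq2$. A \emph{tuple} is a sequence
$f=(f_1,\dots,f_{n-1})$ of polynomials on $\A^N$, and $C_f$ denotes its
zero locus in $B$.

We use Weil's language of generic points. All points are complex points,
and the letters $k,K$ denote countable algebraically closed subfields of
$\C$. If $y$ is a list of points and polynomials, $K\gen{y}$ is the
algebraic closure in $\C$ of the field generated over $K$ by their
coordinates and coefficients. A point of an irreducible $K$-variety is
\emph{generic over $K$} if it lies in no proper closed $K$-subvariety.
Thus polynomials of prescribed degrees are generic if all their
coefficients are algebraically independent over $K$. A very general
point is generic, and any two generic points are conjugate under
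$\aut(\C/K)$. So a property invariant under this group holds at every
generic point or at none. We will use the following standard facts.

\begin{enumerate}
\item[(A)] If $B$ is defined over $K$ and $f$ is a generic tuple of
positive degrees, then $C_f$ is a smooth irreducible curve, contained in
no proper closed $K$-subvariety of $B$. If moreover $f$ is linear and
$Z\to B$ is a dominant $K$-morphism with $Z$ irreducible, then the
preimage of $C_f$ in $Z$ is irreducible. These are Bertini's theorems;
for the last one see \cite[Theorem 3.3.1]{L}.

\item[(B)] If $C\subset\A^N$ is an irreducible curve defined over $K$, a
linear polynomial $\ell$ generic over $K$ has a zero on $C$. Each such
zero is defined over $K\gen{\ell}$. It is generic on $C$ over $K$, since
$\ell$ vanishes at no $K$-point.

\item[(C)] If $I$ and $J$ are subsets of a finite set of numbers
algebraically independent over $K$, then
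$K\gen{I}\cap K\gen{J}=K\gen{I\cap J}$. Indeed, a larger intersection
would make the transcendence degree of $K\gen{I\cup J}$ over $K$ smaller
than $|I|+|J|-|I\cap J|$.
\end{enumerate}

\begin{defn}
A proper morphism $X\to B$ is \textbf{$a$-soluble} if it has a section
over $C_f$ for one, and hence every, tuple $f$ of degree $a$ that is
generic over a field of definition of the morphism.
\end{defn}

For a projective morphism $W\to B$, let $V\subset W$ be the union of the
rational curves contained in its fibers. Sections behave well away from
$V$, and the following theorem allows us to make $V$ small.

\begin{thm}\label{mrc}
Let $X\to B$ be dominant, with $X$ irreducible. There are an irreducible
variety $W$ projective over $B$, a dense open set $X^\circ\subset X$ and
a dominant $B$-morphism $\phi:X^\circ\to W$, such that the general fiber
of $\phi$ is rationally connected and a very general point of $W$ lies
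outside $V$.
\end{thm}

This is the maximal rationally connected fibration of Campana \cite{Ca}
and Koll\'ar, Miyaoka and Mori \cite{KMM}; see \cite[IV.5]{K}. One
applies it to a smooth projective model of the generic fiber, viewed
over the algebraic closure of $\C(B)$ in $\C(X)$. The last assertion
says that the quotient is not uniruled, which is
\cite[Corollary 1.4]{GHS}.

In the next two lemmas $W\to B$ is any projective morphism. Recall that
a rational $B$-map from a normal surface to a variety proper over $B$ is
regular outside a finite set, and so restricts to a morphism on each
smooth curve in the surface.

\begin{lm}\label{extend}
Let $\Sigma$ be an irreducible surface over $B$ whose singularities are
analytically of the form $xy=u^m$, and let
$\sigma:\Sigma\dashrightarrow W$ be a rational $B$-map. Suppose that the
restriction of $\sigma$ to a smooth curve through $z\in\Sigma$ sends $z$
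to a point $p\notin V$. Then $\sigma$ is regular at $z$.
\end{lm}

\begin{proof}
Resolve the singularities by chains of rational curves, and then blow up
points until $\sigma$ becomes a morphism $\sigma':\Sigma'\to W$. The
fiber $E$ of $\Sigma'\to\Sigma$ over $z$ is a point or a connected union
of rational curves. Its image $\sigma'(E)$ lies in a fiber of $W\to B$
and contains $p$, so it equals $\{p\}$. Hence $\sigma'$ maps the
preimage of a neighborhood of $z$ into an affine neighborhood of $p$.
Since $\Sigma$ is normal, $\sigma'$ descends to this neighborhood of
$z$.
\end{proof}

The second lemma is Mori's bend-and-break argument \cite{M}, applied to
sections as in \cite[Section 3]{GHMS}.

\begin{lm}\label{rigid}
Suppose that $W\to B$ and a smooth irreducible curve $C\subset B$ are
defined over $K$. Let $s:C\to W$ be a section taking a value
$p=s(q)\notin V$. Then
\begin{enumerate}
\item $s$ is defined over $K\gen{p}$, and
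\item $s$ is defined over an extension of $K$ of transcendence degree at
most $\dim W_q$.
\end{enumerate}
\end{lm}

\begin{proof}
Embed $W$ in $B\times\P^M$ over $K$. A section over $C$ is a morphism
from the smooth completion of $C$ to $\P^M$ satisfying a closed
condition, so the sections form a $K$-scheme $S$ locally of finite type.
We claim that the fiber $S_p$ over $p$ of the evaluation map $S\to W_q$
has dimension zero.

If not, there is a nonconstant rational map to $S_p$ from a smooth
complete irreducible curve $T$. It gives a rational map
$T\times C\dashrightarrow W$ sending $T\times\{q\}$ to $p$, and this map
is regular along $T\times\{q\}$ by Lemma~\ref{extend}. As $T$ is
complete, for all $c$ near $q$ the curve $T\times\{c\}$ is mapped into
an affine neighborhood of $p$, and is therefore contracted. So the
sections parametrized by $T$ all coincide, a contradiction.

Now (1) holds because $S_p$ is zero-dimensional and defined over the
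algebraically closed field $K\gen{p}$. The claim also shows that $S$ has
dimension at most $\dim W_q$ at $s$. The same bound then holds for the
smallest closed $K$-subvariety of $S$ containing $s$, which gives (2).
\end{proof}

\section{Proof of main theorem}\label{proof}

This section is devoted to the following statement, from which the
theorems of the introduction will follow at once.

\begin{prop}\label{key}
Let $X\to B$ be proper of relative dimension at most $d$. If it is
$a$-soluble for some $a\geq\binom{d+3}{2}$, then it has a pseudosection.
\end{prop}

We argue by induction on $d$, starting from $d=-1$. In that case $X$
does not dominate $B$, so by (A) it is not $a$-soluble and there is
nothing to prove. Let $d\geq0$. A section lies in one component of $X$,
so we may assume that $X$ is irreducible and dominates $B$. A proper
closed subvariety of $X$ then has relative dimension at most $d-1$, and
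$a-d-2\geq\binom{d+2}{2}$. By induction, we may assume that
\begin{equation}\label{minimal}
\text{no proper closed subvariety of $X$ is $(a-d-2)$-soluble.}
\end{equation}

Take $\phi:X^\circ\to W$ as in Theorem~\ref{mrc}, and a dense open set
$W^\circ\subset W$ over which its fibers are rationally connected.
Choose a field of definition $k$ for all these data, large enough that
every point of $W$ generic over $k$ lies outside $V$. Call such a point
\emph{good}, and call a section of $W$ over an irreducible curve
\emph{good} if its image lies in no proper closed $k$-subvariety of $W$.
A section that takes a good value is good. Conversely, a good section
defined over $K\supset k$ takes a good value at every point of the curve
that is generic over $K$.

\subsection{The degeneration}

Choose a tuple $g$ of degree $a-d-2$, linear tuples
$\lambda^1,\dots,\lambda^{d+2}$, and a tuple $h$ of degree $a$, jointly
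generic over $k$. Put
$$
f_i \;=\; g_i\,\lambda^1_i\cdots\lambda^{d+2}_i \qquad (1\leq i\leq n-1).
$$
If $t\in\C$ is transcendental over
$k'=k\gen{g,\lambda^1,\dots,\lambda^{d+2},h}$, then $f+th$ is generic
over $k$, so $X$ has a section over $C_{f+th}$. By the Nullstellensatz
we can specialize the finitely many numbers defining this section so
that they lie in a finite extension of $k'(t)$. That extension is the
function field of a smooth complete curve $T$ over $k'$. We extend
scalars to $\C$ and regard $t$ as a function on $T$.

Fix a zero $o\in T$ of $t$. Remove finitely many other points of $T$, so
that $t$ is regular and the fibers of
$$
\Sigma \;=\; \{f+th=0\}\;\subset\; B\times T
$$
over $T\setminus\{o\}$ are smooth irreducible curves. The fiber over $o$
is $C_f$.

Let us describe $\Sigma$ along $C_f$. By Bertini's theorem the
polynomials $g_i,\lambda_i^j$ cut out a simple normal crossing divisor
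on $B$. So at a point of $C_f$ one factor of each $f_i$ vanishes,
together with at most one extra factor. If there is no extra factor,
$\Sigma\to T$ is smooth at the point. Suppose that there is one, say in
$f_1$. The point is then defined over
$k\gen{g,\lambda^1,\dots,\lambda^{d+2}}$, so $h_1$ does not vanish
there. Write $-f_1/h_1=xy$, where $x$ and $y$ are the two vanishing
factors up to units, and write $t=u^m$ for an analytic coordinate $u$ on
$T$. Then $x,y,u$ and the $f_i+th_i$ with $i\geq2$ are local coordinates
on $B\times T$, and $\Sigma$ is locally the surface $xy=u^m$. In
particular $\Sigma$ is irreducible and Lemma~\ref{extend} applies to it.

Our section is a rational $B$-map $s:\Sigma\dashrightarrow X$. By
\eqref{minimal}, its restriction to $C_g\subset C_f$ lies in no proper
closed $k$-subvariety of $X$. Hence
$\sigma=\phi\circ s:\Sigma\dashrightarrow W$ is well defined, and its
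restriction to $C_g$ is good.

The components of $C_f$ are the smooth curves $C_e$, where each $e_i$ is
one of $g_i,\lambda_i^1,\dots,\lambda_i^{d+2}$. Write
$\sigma_e:C_e\to W$ for the restriction of $\sigma$. By
Lemma~\ref{extend},
\begin{equation}\label{glue}
\text{if $q\in C_e\cap C_{e'}$ and $\sigma_e(q)$ is good, then
$\sigma_e(q)=\sigma_{e'}(q)$.}
\end{equation}

\subsection{Exchanging hyperplanes}

The fiber of $W\to B$ through a good point has dimension
$\dim W-n\leq d$. So by Lemma~\ref{rigid}(2), $\sigma_g$ is defined over
a field $K$ of transcendence degree at most $d$ over $k\gen{g}$. We fix
this $K$. It may depend on the $\lambda^j$, but not on all of them, by a
count familiar in model theory as a weight argument.

\begin{lm}\label{pigeon}
Two of the tuples $\lambda^1,\dots,\lambda^{d+2}$ are jointly generic
over $K$.
\end{lm}

\begin{proof}
Let $\delta_j$ be the transcendence degree of
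$K\gen{\lambda^1,\dots,\lambda^j}$ over
$k\gen{g,\lambda^1,\dots,\lambda^j}$. Then
$d\geq\delta_0\geq\dots\geq\delta_{d+2}\geq0$, so
$\delta_j=\delta_{j-1}$ for at least two values of $j$. For each of
them, $\lambda^j$ is generic over
$K\gen{\lambda^1,\dots,\lambda^{j-1}}$.
\end{proof}

Call these two tuples $\ell$ and $\ell'$.

\begin{lm}\label{spread}
If $e_i\in\{g_i,\ell_i,\ell'_i\}$ for all $i$, then $\sigma_e$ is good
and is defined over $K\gen{e}$.
\end{lm}

\begin{proof}
We use induction on the number of indices with $e_i\neq g_i$, the case
$e=g$ being known. Choose such an index $i$, and let $e^-$ be the tuple
$e$ with $e_i$ replaced by $g_i$. Then $K\gen{e^-}\subset K\gen{e}$, and
$e_i$ is generic over $K\gen{e^-}$. By (B) there is a point
$q\in C_{e^-}\cap C_e$, defined over $K\gen{e}$ and generic on $C_{e^-}$
over $K\gen{e^-}$. By induction $p=\sigma_{e^-}(q)$ is good and is
defined over $K\gen{e}$. Now $\sigma_e(q)=p$ by \eqref{glue}, and
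Lemma~\ref{rigid}(1) applies.
\end{proof}

Fix a point $b\in C_\ell$ generic over $K\gen{\ell}$. The value
$\sigma_\ell(b)$ is algebraic over $K$, the point $b$ and the
hyperplanes $\ell_i$. We now eliminate the hyperplanes, by exchanging
them one at a time.

\begin{lm}\label{exchange}
The point $\sigma_\ell(b)$ is defined over $K\gen{b}$.
\end{lm}

\begin{proof}
Let $v_j$ and $v'_j$ be $\ell_j$ and $\ell'_j$ without their constant
terms. A linear polynomial vanishing at $b$ is determined by $b$ and its
nonconstant part. We claim that
\begin{enumerate}
\item[(i)] $v_1,\dots,v_{n-1}$ are jointly generic over $K\gen{b}$, and
\item[(ii)] for each $i$, the point $\sigma_\ell(b)$ is defined over
$K\gen{b,(v_j)_{j\neq i}}$.
\end{enumerate}
The lemma follows from these by intersecting over $i$, using (C).

Fix $i$. Since $\sigma_\ell$ is defined over $K\gen{\ell}$, both claims
are unaffected if we replace $b$ by a conjugate under
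$\aut(\C/K\gen{\ell})$. By (B) we may therefore assume that
$\ell'_i(b)=0$. Then
$$
K\gen{b,v_1,\dots,v_{n-1},v'_i}\;=\;K\gen{\ell,\ell'_i}
$$
has transcendence degree $n(N+1)$ over $K$. The point $b\in B$
contributes at most $n$, so the $nN$ coefficients of
$v_1,\dots,v_{n-1},v'_i$ are algebraically independent over $K\gen{b}$.
In particular (i) holds.

Let $e$ be the tuple $\ell$ with $\ell_i$ replaced by $\ell'_i$. Then
$b\in C_\ell\cap C_e$, and $\sigma_\ell(b)=\sigma_e(b)$ by
Lemma~\ref{spread} and \eqref{glue}. By Lemma~\ref{spread} again, this
point is defined over both
$$
K\gen{b,v_i,(v_j)_{j\neq i}}
\qquad\text{and}\qquad
K\gen{b,v'_i,(v_j)_{j\neq i}}.
$$
Now (C) gives (ii).
\end{proof}

We can now finish the proof of Proposition~\ref{key}. Let $Z$ be the
smallest closed $K$-subvariety of $W$ containing $\sigma_\ell(b)$. By
(A), $b$ is generic in $B$ over $K$. So Lemma~\ref{exchange} says that
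the irreducible variety $Z$ is dominant and generically finite over $B$.
It contains $\sigma_\ell(C_\ell)$, because $\sigma_\ell^{-1}(Z)$ is a
closed $K\gen{\ell}$-subset of $C_\ell$ containing $b$.

Choose a dense open $K$-subset $B'\subset B$ over which $Z$ is finite
and \'etale. Since $\ell$ is generic over $K$, the restriction of this
cover to $C_\ell\cap B'$ is irreducible by (A). It also has the section
$\sigma_\ell$, so its degree is one. Thus $Z\to B$ is birational.

Finally, $Z$ contains a good point, so it meets $W^\circ$. The general
fiber of $\phi^{-1}(Z\cap W^\circ)\to B$ is then a single rationally
connected fiber of $\phi$. The closure in $X$ of the component of
$\phi^{-1}(Z\cap W^\circ)$ dominating $B$ is a pseudosection. \qed

\section{The general case}

We now deduce Theorems~\ref{mainth} and \ref{effective}. Let $B$ be any
variety, and put $n=\dim B$. If $n=0$, both conditions in
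Theorem~\ref{mainth} say that $X$ is nonempty. If $n=1$, we let $\cH_d$
consist of the normalization of $B$. The image of a section is then a
pseudosection, and the converse is Theorem~\ref{ghs}.

Suppose that $n\geq2$. Choose a normal quasi-projective dense open set
$U\subset B$, taking $U=B$ if $B$ is itself normal and quasi-projective.
Choose any embedding $U\subset\P^N$ and any $a\geq\binom{d+3}{2}$. Let
$\cH_d$ be the family of smooth irreducible curves cut out on $U$ by
$n-1$ hypersurfaces of degree $a$. These are linear sections of $U$ in
the Veronese embedding of degree $a$. A general such intersection does
belong to $\cH_d$, as the singular locus of $U$ has codimension at least
two.

If $\pi$ has a pseudosection, which we may take to be closed, a general
$C$ in $\cH_d$ meets the open set over which its fibers are rationally
connected. Theorem~\ref{ghs} then gives a section over $C$.

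If $\pi$ has no pseudosection, neither has its restriction to a smooth
dense open set $B_0\subset U$ lying in an affine chart $\A^N$. By
Proposition~\ref{key} this restriction is not $a$-soluble. So for very
general $C$ in $\cH_d$ there is no section over $C\cap B_0$, and hence
none over $C$. \qed

\section{Further questions}

Starr \cite{S}, completing a strategy proposed in \cite{GHMS}, showed
that the dependence of $\cH_d$ on $d$ cannot be removed when
$\dim B\geq2$. Our bound is quadratic because the step of the induction
in relative dimension $d$ uses up $d+2$ hyperplanes. We do not know
whether this is the true order of growth.

\begin{ques}
Does Theorem~\ref{effective} hold with a bound on $a$ that is linear in
$d$?
\end{ques}

\end{document}
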